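\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A Comparison Argument for Isentropic Flow on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holle, Herty and Westdickenberg coupled the isentropic gas equations at a junction through an artificial density, and showed that the resulting Riemann problem is uniquely solvable for all data. We give a short proof of this theorem, including supersonic states and vacuum. Raising the artificial density never lowers the density at any point of a pipeline, and conservation of mass transfers this ordering to the flux at the junction. No partition of the state space and no derivative along a wave curve is needed. The local result for the Cauchy problem is recovered as well.
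\end{abstract}

\maketitle

\section{Introduction}
Gas flow in a network of pipelines is commonly described by a one-dimensional system of conservation laws in each pipeline, together with conditions that link the pipelines where they meet. A survey of such models is \cite{BCGHP2014}. This note concerns the solvability of one of these conditions for large data.

Let $d\ge1$ pipelines with cross-sectional areas $A_k>0$ leave a junction located at $x=0$. In the $k$-th pipeline, density and velocity obey
\begin{equation}\label{eq:gas}
\begin{cases}
\partial_t\rho_k+\partial_x(\rho_ku_k)=0,\\
\partial_t(\rho_ku_k)+\partial_x\bigl(\rho_ku_k^2+p(\rho_k)\bigr)=0,
\end{cases}\qquad t>0,\ x>0,
\end{equation}
with $p(\rho)=\kappa\rho^\gamma$, $\kappa>0$ and $1<\gamma<3$. States belong to $D=\{(\rho,u)\,|\,\rho>0\}\cup\{(0,0)\}$. A hat marks initial data and a bar marks traces at $x=0+$.

\subsection{Previous results}
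Conservation of mass at the junction does not determine the solution. It has been supplemented by requiring a common value of the pressure \cite{BHK2006}, of the momentum flux \cite{CoGa2006}, or of the Bernoulli invariant \cite{RFHY2015}. Reigstad \cite{Re2015} treated conditions of this kind in the subsonic region by a monotonicity argument. For subsonic data of small variation, the Cauchy problem is covered by a general theorem of Colombo, Herty and Sachers \cite{CHS2008}.

Starting from a kinetic model, Holle, Herty and Westdickenberg \cite{HHW2020} arrived at a different condition, in which every pipeline faces the same artificial gas at rest.

\begin{definition}[\cite{HHW2020}]\label{def:RP}
Functions $(\rho_k,u_k)\colon(0,\infty)^2\to D$, $k=1,\dots,d$, solve the generalized Riemann problem with constant data $(\hat\rho_k,\hat u_k)\in D$ if they have the following properties.
\begin{itemize}
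\item[RP0:] $(\rho_k,u_k)(0+,x)=(\hat\rho_k,\hat u_k)$ for $x>0$.
\item[RP1:] For some artificial density $\rho_*\ge0$, common to all $k$, the function $(\rho_k,u_k)$ agrees on $x>0$ with the Lax solution of the standard Riemann problem with left state $(\rho_*,0)$ and right state $(\hat\rho_k,\hat u_k)$.
\item[RP2:] $\sum_{k=1}^dA_k\bar\rho_k\bar u_k=0$.
\end{itemize}
\end{definition}

Their main theorem \cite[Theorem 2]{HHW2020} says that for arbitrary data there is exactly one solution and exactly one $\rho_*$. Its proof, the only one we know of, studies the trace as a function of $\rho_*$. The state space is cut into three regions which move with $\rho_*$, and the possible traces are classified following Dubois and LeFloch \cite{DuLe1988}. Continuity of $\bar\rho_k\bar u_k$ is then checked in each region and across each interface. Monotonicity takes three lemmas on derivatives along wave curves and sonic curves, followed by a further computation along the shock curve.

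For scalar conservation laws, Andreianov, Coclite and Donadello \cite{ACD2016} had used a common artificial boundary value in a similar way. There, continuity and monotonicity are standard properties of the Godunov flux, which reflect the scalar comparison principle.

\subsection{A new proof}
The system \eqref{eq:gas} has no general comparison principle. Our observation is that the particular solutions in RP1 do satisfy one. On $x>0$ their density is given by a single formula, valid for all wave patterns, from which one reads off that it is non-decreasing in $\rho_*$. The flux at the junction equals, up to a constant, the mass gained by the pipeline per unit time. It is therefore monotone, and it is continuous by dominated convergence. This replaces the partition of the state space, the classification of traces and all the derivative computations.

We take only the classical solution of the standard Riemann problem as given. Expressing an interface flux as an integral of the Riemann solution is a familiar device from Godunov-type schemes \cite{HLL1983}. The concluding use of the intermediate value theorem follows \cite{Re2015,ACD2016,HHW2020}. The function $R_*$ below, and the idea of recovering $\rho_*$ from a pipeline with non-negative flux, come from \cite{HHW2020}, but no result of that paper is used.

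\subsection{Organization of the paper}
Section \ref{sec:basic} describes the standard Riemann solution. Section \ref{sec:RP} contains the proof of the main theorem. In Section \ref{sec:CP} we check the hypotheses of \cite{CHS2008} for the Cauchy problem, and Section \ref{sec:conclusion} concludes.

\section{The isentropic gas equations and basic definitions}\label{sec:basic}

\subsection{Lax curves}
Put $\theta=(\gamma-1)/2$ and $a=\sqrt{\kappa\gamma}/\theta$. The characteristic speeds are
\[
\lambda_1(\rho,u)=u-\theta a\rho^\theta,\qquad\lambda_2(\rho,u)=u+\theta a\rho^\theta .
\]
For $\rho>0$ and $\sigma\ge0$, let
\[
\phi(\rho,\sigma)=
\begin{cases}
a(\rho^\theta-\sigma^\theta),&\rho\le\sigma,\\[2pt]
\sqrt{\bigl(p(\rho)-p(\sigma)\bigr)\bigl(\sigma^{-1}-\rho^{-1}\bigr)},&\rho>\sigma,
\end{cases}
\]
where $\phi(\rho,0)=+\infty$. Both factors under the root are positive, increase with $\rho$ and decrease with $\sigma$. Hence, for $\sigma>0$, the function $\phi(\cdot,\sigma)$ is continuous and increases strictly to $+\infty$. Likewise, $\phi(\rho,\cdot)$ is continuous and decreases strictly from $+\infty$ to $-\infty$. In particular,
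\begin{equation}\label{eq:R}
u+\phi\bigl(\rho,R_*(\rho,u)\bigr)=0
\end{equation}
defines a number $R_*(\rho,u)>0$ whenever $\rho>0$. We set $R_*(0,0)=0$.

The non-vacuum states reached from the left state $(r,0)$ by a 1-wave form the curve $u=-\phi(\rho,r)$, that is, $R_*(\rho,u)=r$. Those joined to the right state $(\hat\rho,\hat u)$ by a 2-wave form the curve $u=\hat u+\phi(\rho,\hat\rho)$.

\subsection{The standard Riemann problem}\label{subsec:Lax}
Let $r\ge0$ and $(\hat\rho,\hat u)\in D$. We write $(\rho,u)(\xi;r)$, with $\xi=x/t$, for the Lax solution with left state $(r,0)$ and right state $(\hat\rho,\hat u)$. Its description is classical; see \cite[Chapter 9]{Da2010}, and \cite{LiSm1980} for vacuum. It is a bounded weak solution, made of a 1-wave and a 2-wave with a constant middle state between them.

\begin{itemize}
\item The middle density $m=m(r)$ is the positive zero of
\[
\Phi(\cdot,r)=\hat u+\phi(\cdot,r)+\phi(\cdot,\hat\rho)
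\]
if there is one, and $m=0$ otherwise. If $r=0$ or $\hat\rho=0$, the wave on that side is absent and the middle vacuum extends to infinity.

\item The 1-wave is a shock if $m>r$ and a rarefaction fan if $m<r$. In the fan, $\lambda_1=\xi$ and $u+a\rho^\theta=ar^\theta$, and the density falls from $r$ to $m$. In both cases the left edge of the wave has speed at most $\lambda_1(r,0)<0$.

\item The 2-wave is a shock if $m>\hat\rho$ and a rarefaction fan if $m<\hat\rho$. In the fan, $\lambda_2=\xi$ and $u-a\rho^\theta=\hat u-a\hat\rho^\theta$, and the density rises from $m$ to $\hat\rho$.

\item If $\hat\rho>0$, the right edge of the 2-wave has speed
\begin{equation}\label{eq:s}
s(r)=\hat u+
\begin{cases}
\sqrt{p'(\hat\rho)},&m\le\hat\rho,\\[4pt]
\sqrt{\dfrac m{\hat\rho}\,\dfrac{p(m)-p(\hat\rho)}{m-\hat\rho}},&m>\hat\rho.
\end{cases}
\end{equation}
It satisfies $s(r)\ge\lambda_2(\hat\rho,\hat u)$, and the solution equals $(\hat\rho,\hat u)$ for $\xi>s(r)$. If $\hat\rho=0$, we put $s(r)=+\infty$.
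\end{itemize}

\section{The generalized Riemann problem}\label{sec:RP}
We first look at one pipeline with fixed data $(\hat\rho,\hat u)\in D$ and let the left density $r$ vary. The mass flux at the junction is
\[
q(r)=(\rho u)(0+;r).
\]
We write down the density profile, integrate it to obtain $q$, and finally sum over the pipelines.

\begin{lemma}\label{lem:ms}
The functions $m$ and $s$ are continuous and non-decreasing on $[0,\infty)$, and $s(r)\to+\infty$ as $r\to\infty$.
\end{lemma}
\begin{proof}
For every $\rho>0$, the monotonicity of $\Phi(\cdot,r)$ gives
\[
m(r)>\rho\iff\Phi(\rho,r)<0,\qquad m(r)<\rho\iff\Phi(\rho,r)>0 .
\]
Both conditions are open in $r$, so $m$ is continuous. The first persists when $r$ grows, so $m$ is non-decreasing. If $\hat\rho>0$, it holds for all large $r$, so $m(r)\to\infty$. Since $p$ is convex, \eqref{eq:s} is a continuous, non-decreasing and unbounded function of $m$. If $\hat\rho=0$, then $s\equiv+\infty$.
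\end{proof}

Solving the two relations in each fan for the density leads to the functions
\[
f(\xi;r)=\left(\frac{(ar^\theta-\xi)_+}{(1+\theta)a}\right)^{1/\theta},\qquad
g(\xi)=\min\left\{\hat\rho,\left(\frac{(\xi-\hat u+a\hat\rho^\theta)_+}{(1+\theta)a}\right)^{1/\theta}\right\}.
\]
The density equals $f$ in the 1-fan and $g$ in the 2-fan. As a function of $r$, $f$ is continuous, non-decreasing and unbounded, while $g$ does not depend on $r$.

\begin{lemma}\label{lem:profile}
For $r\ge0$ and $\xi>0$,
\begin{equation}\label{eq:profile}
\rho(\xi;r)=
\begin{cases}
\max\{f(\xi;r),\,m(r),\,g(\xi)\},&\xi<s(r),\\
\hat\rho,&\xi>s(r).
\end{cases}
\end{equation}
Moreover, $r<r'$ implies $\rho(\xi;r)\le\rho(\xi;r')$ for a.e.\ $\xi>0$.
\end{lemma}
\begin{proof}
A ray with $0<\xi<s$ lies in the 1-fan, the middle state or the 2-fan. As $f$ is non-increasing in $\xi$, we have $f\ge m$ in the 1-fan and $f\le m$ to its right. If there is no 1-fan, then $f\le r\le m$. In the same way, $g\ge m$ in the 2-fan and $g\le m$ to its left, and $g\le\hat\rho\le m$ if there is no 2-fan. So the maximum selects the correct value on each ray.

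Let $r<r'$. For $\xi<s(r)$ no entry of the maximum decreases when $r$ is replaced by $r'$, and for $\xi>s(r')$ both densities are $\hat\rho$. If $s(r)<\xi<s(r')$, then \eqref{eq:s} forces $m(r')>\hat\rho$, and thus $\rho(\xi;r')\ge m(r')>\hat\rho=\rho(\xi;r)$.
\end{proof}

\begin{proposition}\label{prop:flux}
The function $q$ is continuous and non-decreasing on $[0,\infty)$, and $q(r)\to\infty$ as $r\to\infty$. If $q(r)=q(r')$, then the solutions for $r$ and $r'$ have the same trace at $\xi=0+$.
\end{proposition}
\begin{proof}
For a self-similar solution, the mass equation reads $\partial_\xi(\rho u-\xi\rho)=-\rho$ in the sense of distributions. Integration from $0+$ to a point beyond all waves gives
\begin{equation}\label{eq:balance}
q(r)=\hat\rho\hat u+\int_0^\infty\bigl(\rho(\xi;r)-\hat\rho\bigr)\,\mathrm d\xi .
\end{equation}
For each $r$ the integrand is bounded and has bounded support, and by Lemma \ref{lem:profile} it is non-decreasing in $r$. Hence $q$ is non-decreasing. If $q(r)=q(r')$, the two densities agree for a.e.\ $\xi>0$, so the traces have the same density as well as the same momentum.

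As $r\to r_0$, Lemma \ref{lem:ms} and \eqref{eq:profile} show that $\rho(\xi;r)\to\rho(\xi;r_0)$ for $\xi\ne s(r_0)$. The integrands eventually lie between those for $0$ and $r_0+1$, so $q(r)\to q(r_0)$ by dominated convergence. As $r\to\infty$, both $s$ and $f$ tend to infinity. Thus $\rho(\xi;r)\to\infty$ for each $\xi>0$, and $q(r)\to\infty$ by monotone convergence.
\end{proof}

\begin{lemma}\label{lem:trace}
If the trace $(\bar\rho,\bar u)=(\rho,u)(0+;r)$ is the vacuum or satisfies $\lambda_2(\bar\rho,\bar u)>0$, then $r=R_*(\bar\rho,\bar u)$. In particular, this identity holds whenever $q(r)\ge0$.
\end{lemma}
\begin{proof}
Let $\bar\rho=0$. Then $s>0$, since otherwise $\bar\rho=\hat\rho>0$. Now \eqref{eq:profile} gives $f(0+;r)=0$, that is, $r=0$.

In the other case, $\rho>0$ and $\lambda_2>\xi$ for all small $\xi>0$. In the 2-fan and for $\xi>s$ we have $\lambda_2\le\xi$. These rays therefore lie in the 1-fan or in the middle state, where $u=-\phi(\rho,r)$. Let $\xi\to0+$.
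\end{proof}

\begin{theorem}[{\cite[Theorem 2]{HHW2020}}]\label{thm:RP}
For every choice of $(\hat\rho_k,\hat u_k)\in D$, $k=1,\dots,d$, the generalized Riemann problem of Definition \ref{def:RP} has exactly one solution. Its artificial density $\rho_*\ge0$ is uniquely determined too.
\end{theorem}
\begin{proof}
Let $q_k$ be the function $q$ of the $k$-th pipeline, and put $Q=\sum_{k=1}^dA_kq_k$. For given $\rho_*$, condition RP1 determines the functions $(\rho_k,u_k)$ and implies RP0, while RP2 means $Q(\rho_*)=0$. So we must show that $Q$ has exactly one zero in $[0,\infty)$.

\textit{Step 1: Existence.} We have $q_k(0)\le0$. Otherwise $\bar\rho_k>0$, and Lemma \ref{lem:trace} would give $0=R_*(\bar\rho_k,\bar u_k)>0$. Hence $Q(0)\le0$. By Proposition \ref{prop:flux}, $Q$ is continuous and tends to infinity, so it has a zero.

\textit{Step 2: Uniqueness.} Let $Q(r)=Q(r')=0$. All $q_k$ are non-decreasing, so $q_k(r)=q_k(r')$ for every $k$. By Proposition \ref{prop:flux}, $r$ and $r'$ produce the same traces $(\bar\rho_k,\bar u_k)$. Since $Q(r)=0$, some $k$ has $q_k(r)\ge0$. For this $k$, Lemma \ref{lem:trace} yields $r=R_*(\bar\rho_k,\bar u_k)=r'$.
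\end{proof}

\begin{remark}
The trace jumps when a 2-shock crosses $x=0$, and its formula changes when the edge of a fan does. These events create the interfaces examined in \cite{HHW2020}. They need no attention in \eqref{eq:balance}, because the integral does not see a single ray. Note also that the assumption $\gamma<3$ was never used.
\end{remark}

\section{The generalized Cauchy problem}\label{sec:CP}
The proof of the main theorem is complete. We add the local result for the Cauchy problem. As in \cite{HHW2020}, it is an application of the front tracking theorem in \cite{CHS2008}, which we do not reprove.

Let $\Omega=\{\lambda_1<0<\lambda_2\}$ be the subsonic region, with coordinates $(\rho,\rho u)$. Following \cite{DuLe1988}, let $\mathcal V(r,0)$ be the set of all traces $(\rho,u)(0+;r)$ obtained as the right state runs through $D$.

\begin{definition}[\cite{HHW2020}]\label{def:CP}
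Let $U^0$ be a constant vector of states. A map $U=(\rho_k,\rho_ku_k)_{k=1}^d$, continuous in time with values in $U^0+L^1(0,\infty)$, solves the generalized Cauchy problem if its components are weak entropy solutions of \eqref{eq:gas}, it takes the prescribed initial value, and for a.e.\ $t>0$ there is $\rho_*(t)\ge0$ with
\begin{equation}\label{eq:CP}
(\bar\rho_k,\bar u_k)(t)\in\mathcal V(\rho_*(t),0)\ \text{ for all }k,\qquad\sum_{k=1}^dA_k(\bar\rho_k\bar u_k)(t)=0 .
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem 3]{HHW2020}}]\label{thm:CP}
Let $d\ge2$, and let $U^0\in\Omega^d$ be a stationary solution of the generalized Riemann problem. There are $\delta,L>0$ and a semigroup $(S_t)_{t\ge0}$ on a domain $\mathcal D$ with these properties:
\begin{itemize}
\item[(i)] $\mathcal D$ contains every $U\in U^0+L^1(0,\infty)$ with $TV(U)\le\delta$;
\item[(ii)] $\|S_tU-S_{t'}V\|_{L^1}\le L\bigl(\|U-V\|_{L^1}+|t-t'|\bigr)$ for $U,V\in\mathcal D$ and $t,t'\ge0$;
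\item[(iii)] for piecewise constant $U\in\mathcal D$ and small $t$, one obtains $S_tU$ by piecing together the Riemann solutions at the jumps and at the junction;
\item[(iv)] every orbit $t\mapsto S_tU$ solves the generalized Cauchy problem.
\end{itemize}
\end{theorem}
\begin{proof}
By \cite[Theorem 3.2]{CHS2008}, these conclusions hold, with $\Omega^d$-valued orbits, when \eqref{eq:CP} is replaced by a condition $\Psi(U(t,0+))=0$. The hypotheses are that $\Psi\in C^1(\Omega^d,\mathbb R^d)$, that $\Psi(U^0)=0$, and that the vectors
\begin{equation}\label{eq:vectors}
D_{U_k}\Psi(U^0)\,\bigl(1,\lambda_2(U^0_k)\bigr)^T,\qquad k=1,\dots,d,
\end{equation}
are linearly independent. We take $\Psi$ with the components $\sum_kA_k\rho_ku_k$ and $R_*(\rho_k,u_k)-R_*(\rho_{k+1},u_{k+1})$ for $1\le k<d$.

\textit{Step 1: The coupling conditions agree.} A subsonic state in $\mathcal V(r,0)$ has $R_*=r$ by Lemma \ref{lem:trace}. Conversely, a subsonic state with $R_*=r$ is reached from $(r,0)$ by a single 1-wave. This wave has only negative speeds, so the state is in $\mathcal V(r,0)$. On $\Omega^d$, condition \eqref{eq:CP} is thus equivalent to $\Psi=0$, and in particular $\Psi(U^0)=0$. The junction Riemann solution of \cite{CHS2008} consists of 2-waves with positive speeds. Placing the above 1-waves to their left shows that it is the solution of Theorem \ref{thm:RP}.

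\textit{Step 2: Regularity.} For $\rho\ge\sigma>0$ we can write
\[
\phi(\rho,\sigma)=(\rho-\sigma)\left(\frac1{\rho\sigma}\int_0^1p'\bigl(\sigma+\tau(\rho-\sigma)\bigr)\,\mathrm d\tau\right)^{1/2}.
\]
Both branches of $\phi$ are therefore smooth up to the diagonal, where they share the gradient $\theta a\rho^{\theta-1}(1,-1)$. Off the diagonal, the signs of the derivatives are visible in the definition. Hence $\phi\in C^1((0,\infty)^2)$ with $\partial_\rho\phi>0>\partial_\sigma\phi$. By \eqref{eq:R} and the implicit function theorem, $R_*$ is $C^1$ for $\rho>0$.

\textit{Step 3: Independence.} In the direction $(1,\lambda_2)$, the velocity has derivative $(\lambda_2-u)/\rho=\theta a\rho^{\theta-1}$. By \eqref{eq:R}, the derivative of $R_*$ in this direction is
\[
\beta=-\frac{\theta a\rho^{\theta-1}+\partial_\rho\phi}{\partial_\sigma\phi}>0 .
\]
Let $\beta_k$ be its value at $U_k^0$. If a combination of the vectors \eqref{eq:vectors} with coefficients $z_k$ vanishes, then
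\[
\beta_1z_1=\dots=\beta_dz_d,\qquad\sum_{k=1}^dA_k\lambda_2(U_k^0)z_k=0 .
\]
The first relations give all $z_k$ the same sign, and the second then makes them zero.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Global solvability of the generalized Riemann problem follows from two formulas. The profile \eqref{eq:profile} orders the densities in each pipeline by the artificial density. The mass balance \eqref{eq:balance} turns this into continuity and monotonicity of the flux at the junction. Subsonic, sonic and supersonic data, as well as vacuum, are all covered by this one argument.

\end{document}
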